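\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{The least singular value of the deformed Ginibre ensemble via a Gaussian duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the tail estimate of M.~Shcherbina and T.~Shcherbina \cite{SS} for the least singular value of $A_0+H_0-z$, where $H_0$ is a complex Ginibre matrix and $A_0$ is a general deformation. An exact identity replaces $H_0$ by one Gaussian vector and one Gaussian number, and the estimate then follows from Chebyshev's inequality. The resulting bound holds for every deformation, has explicit constants, and contains no logarithmic factor. The same identity gives the edge, bulk and transition asymptotics of the averaged resolvent, without supersymmetry or saddle-point analysis.
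\end{abstract}

\section{Introduction}\label{s:1}

Let $H_0$ be an $n\times n$ complex Ginibre matrix, whose entries are independent centered circular Gaussian variables of variance $1/n$. Let $A_0$ be a complex $n\times n$ matrix, possibly random but independent of $H_0$. We are interested in the smallest eigenvalue $\lambda_1(Y(z))$ of
\begin{equation}\label{Y}
Y(z)=(A_0+H_0-z)(A_0+H_0-z)^*
\end{equation}
and in the averaged resolvent
\begin{equation}\label{T}
T(z,\varepsilon)=\E\big\{n^{-1}\Tr(Y(z)+\varepsilon^2)^{-1}\big\}.
\end{equation}

By the argument of Sankar, Spielman and Teng \cite{SST}, $\lambda_1(Y(z))$ is unlikely to be much smaller than $n^{-2}$, whatever the deformation. For $A_0-z=0$ this is its true order \cite{Ed}. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} discovered that for $A_0=0$ the scale grows to $n^{-3/2}$ as $z$ approaches the unit circle. M.~Shcherbina and T.~Shcherbina carried this over to general $A_0$. With $D$ denoting the limiting spectrum of $A_0+H_0$, their main result \cite[Theorem 1.4]{SS} is
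\begin{equation}\label{old}
\p\big(\lambda_1(Y(z))\le c(n,z)x\big)\lesssim(1+|\log x|)x,\qquad
c(n,z)=\min\Big\{\frac1{n^{3/2}},\frac1{n^2\,\dist\{z,\partial D\}}\Big\},
\end{equation}
for bounded $x$ and for $z\in D$ with $\dist\{z,\partial D\}\ge Cn^{-1/2}$.

Both \cite{CES} and \cite{SS} deduce the tail bound from the asymptotics of $T$. In \cite{SS}, Grassmann integration turns $T$ into a six-fold oscillatory integral, which is then treated by contour deformation in three regimes. Another route starts from the double contour integral for the correlation kernel of $Y(z)$ \cite{BP}. It was followed for $A_0=0$ in the appendices of \cite{CES} and \cite{CESX}, and related formulas for ratios of characteristic polynomials are given in \cite{FGS}. For real Gaussian noise and an arbitrary shift, Hu, Song and Wu \cite{HSW} recently found the order of the expected least singular value. They use a comparison of eigenvalue diffusions to bound $\E(\Tr Y^{-1})^{1/4}$, which gives the scale but not the sharp power of $x$ or the asymptotics of $T$.

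Our proof is based on the identity of Proposition \ref{p:dual}. It expresses the law of $g^*(Y(z)+\varepsilon^2)^{-1}g$, for a Gaussian vector $g$, through a sum of independent exponential variables. Both sides are probabilities, so there are no cancellations to control. Chebyshev's inequality suffices for the tail bound and for the bulk and transition asymptotics, and the central limit theorem gives the edge asymptotics.

Two ingredients are borrowed. Testing the inverse matrix on a Gaussian vector is the device of \cite{SST}. The idea that ratios of characteristic polynomials obey diffusion equations in a few variables comes from the physics literature, see \cite{GW96}, \cite{Gr}; we check the equation we need by direct differentiation. The step we have not seen elsewhere is to read its inverse Laplace transform as a probability.

We now state the results. Put $Y_0(z)=(A_0-z)(A_0-z)^*$. Fix $d>0$ and call an event \emph{typical} if its probability is $1-O(n^{-1-d})$. The hypotheses of \cite{SS} are the following.

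\medskip
\noindent\textit{Assumptions (A1)--(A4)}:
\begin{enumerate}
\item[(A1)] Typically $n^{-1}\Tr A_0A_0^*\le C$.
\item[(A2)] For almost every $z$, the empirical spectral measure of $Y_0(z)$ converges weakly, in probability, to a non-random probability measure $\nu_z$.
\item[(A3)] Let $\sigma_\epsilon$ be the open $\epsilon$-neighbourhood of $\sigma_0=\{z:0\in\mathrm{supp}\,\nu_z\}$, and let $\F(z)=\int\lambda^{-1}d\nu_z(\lambda)$. There is $d_0>0$ such that, for each $\epsilon>0$, typically the spectrum of $A_0$ lies in $\sigma_\epsilon$ and
\[
\sup_{z\notin\sigma_\epsilon}\big|n^{-1}\Tr Y_0^{-1}(z)-\F(z)\big|\le C_\epsilon n^{-1/2-d_0}.
\]
\item[(A4)] For some $\epsilon_0,\varepsilon_1,d_1>0$, typically $n^{-1}\Tr(Y_0(z)+\varepsilon_1^2)^{-1}>1+d_1$ for all $z\in\sigma_{\epsilon_0}$.
\end{enumerate}
The singular values of $A_0-z$ are $1$-Lipschitz in $z$. Hence (A2) holds for every $z$, and also along every sequence $z_n\to z_0$, with limit $\nu_{z_0}$. Define
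\begin{equation}\label{D}
D=\overline{\sigma_0}\cup\{z:\F(z)\ge1\},\qquad \Gamma=\{z\notin\overline{\sigma_0}:\F(z)=1\}.
\end{equation}
A further assumption (A$'$) of \cite{SS} says that the support of the limiting eigenvalue distribution of $A_0+H_0$ is the set of $z$ for which $0$ is in the limiting spectrum of $Y(z)$. By \cite{BC}, the latter set is $\sigma_0\cup\{\F\ge1\}$, so under (A$'$) the support is $D$. We work with (\ref{D}) directly and use neither (A1) nor (A$'$). The following facts are checked in the Appendix:
\begin{equation}\label{geom}
\F\text{ is smooth off }\overline{\sigma_0},\qquad D\text{ is compact},\qquad
\partial D\subset\Gamma\subset\mathbb C\setminus\sigma_{\epsilon_0}.
\end{equation}
As in the proofs of \cite{SS}, we call $z_0\in\partial D$ a \emph{smooth point} if $\nabla\F(z_0)\ne0$. At such a point we set
\[
k=|\nabla\F(z_0)|,\qquad c_2=\int\lambda^{-2}d\nu_{z_0}(\lambda)\in[1,\infty).
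\]
For the asymptotics of $T$ near $\partial D$, but not for the tail bound, we also assume
\begin{enumerate}
\item[(A5)] Typically $n^{-1}\Tr Y_0^{-3}(z)\le C$ at the points $z$ under consideration.
\end{enumerate}
This condition is not listed in \cite{SS}, but it is used there to bound the Taylor remainders in Sections 3 and 5. For normal $A_0$ it follows from (A3). We show in the Appendix that Theorems \ref{t:1} and \ref{t:3} are false if it is omitted.

For any $n\times n$ matrix $A$ put
\begin{equation}\label{rho}
m_l(u)=n^{-1}\Tr(AA^*+u)^{-l},\qquad \rho(A)=\inf\{u>0:m_1(u)\le1\}\in[0,1].
\end{equation}
When positive, $\rho(A_0-z)$ is the square of the saddle point $u_*$ of \cite[Section 4]{SS}. With $I_0,K_0$ the modified Bessel functions, let
\begin{equation}\label{B}
\B(x)=2\int_0^1I_0(2x\sqrt y)\,K_0(2x\sqrt y)\,dy,\qquad x>0.
\end{equation}

The theorems are numbered as in \cite{SS}. In the first three, $z=z_n\in D$ converges to a point $z_0$, which is no restriction because $D$ is compact. We write $a\sim b$ if $a/b$ stays between two positive constants. We begin with the edge.

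\begin{theorem}\label{t:1}
Assume (A2)--(A5). Let $z_0\in\partial D$ be a smooth point, and suppose that $n^{1/2}\dist\{z,\partial D\}\to\tilde\delta^2\ge0$ and $n^{3/4}\varepsilon\to\tilde\varepsilon>0$. Then $n^{-1/2}T(z,\varepsilon)$ converges to
\begin{equation}\label{I}
I(\tilde\delta,\tilde\varepsilon)=\int_0^\infty\p\Big(c_2\,|y\tilde\varepsilon+\sqrt y\,\zeta|^2<k\tilde\delta^2+y^{-1}+\sqrt{c_2}\,N\Big)\,dy\in(0,\infty),
\end{equation}
where $\zeta$ and $N$ are independent standard Gaussian variables, complex and real respectively.
\end{theorem}

In the bulk, $z$ stays away from the level set $\Gamma$, which \cite{SS} identifies with $\partial D$ (see the Appendix on this point). The answer has the Bessel form familiar from chiral models \cite{GW97}.

\begin{theorem}\label{t:2}
Assume (A2)--(A4). Let $z_0\in D\setminus\Gamma$ and $\varepsilon=\tilde\varepsilon/n$ with $\tilde\varepsilon\sim1$. Then the equation $\int(\lambda+\rho_0)^{-1}d\nu_{z_0}(\lambda)=1$ has a unique root $\rho_0>0$, and
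\[
T(z,\varepsilon)=n\big(\rho_0\,\B(\tilde\varepsilon\sqrt{\rho_0})+o(1)\big).
\]
\end{theorem}

The same function governs the range between the edge and the bulk.

\begin{theorem}\label{t:3}
Assume (A2)--(A5). Let $z_0\in\partial D$ be a smooth point, let $\delta^2=\dist\{z,\partial D\}$ satisfy $n^{-1/2}\ll\delta^2\ll1$, and let $\varepsilon=\tilde\varepsilon/(\delta n)$ with $\tilde\varepsilon\sim1$. Then
\[
T(z,\varepsilon)=(\delta/\varepsilon)\,\tilde I\,\big(1+O((\delta^4n)^{-1/2})\big),
\]
where, with $\kappa=\rho(A_0-z)/\delta^2$,
\[
\tilde I=\E\big\{\tilde\varepsilon\kappa\,\B(\tilde\varepsilon\sqrt\kappa)\big\}
=\tilde\varepsilon\,(k/c_2)\,\B\big(\tilde\varepsilon\sqrt{k/c_2}\big)+o(1)\sim1 .
\]
The expression under the expectation is taken to be $0$ when $\kappa=0$.
\end{theorem}

The main result is the tail bound. It contains (\ref{old}), with the logarithm and the restrictions on $x$ and $\dist\{z,\partial D\}$ removed.

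\begin{theorem}\label{t:tail}
For every $n$, every $A_0$, every $z\in\mathbb C$ and every $x>0$,
\begin{equation}\label{tail1}
\p\big(\lambda_1(Y(z))\le x\big)\le e\,n^2x\,\big(\E\rho(A_0-z)+5n^{-1/2}\big).
\end{equation}
Under (A2)--(A4) there is a constant $C$ such that, for all $z\in D$ and $x>0$,
\begin{equation}\label{tail2}
\p\big(\lambda_1(Y(z))\le c(n,z)x\big)\le Cx .
\end{equation}
\end{theorem}

Section \ref{s:repr} establishes the identity and two elementary estimates. Theorems \ref{t:1}--\ref{t:tail} are proved in Sections \ref{s:t1}--\ref{s:tail}. A reader who wants only the tail bound can go from Section \ref{s:repr} straight to Section \ref{s:tail}. The Appendix discusses the assumptions.

\section{Probabilistic representation of $T(z,\varepsilon)$}\label{s:repr}

We condition on $A_0$, so that $A=A_0-z$ is an arbitrary fixed matrix. Write $T_A$ for the conditional version of (\ref{T}), and $a_1,\dots,a_n$ for the eigenvalues of $AA^*$. Let $g\in\mathbb C^n$ and $\xi\in\mathbb C$ have independent entries distributed like those of $H_0$, and be independent of everything else. For $u,s,\varepsilon>0$ set
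\[
S_A(u)=g^*(AA^*+u)^{-1}g,\qquad w_s=s\varepsilon+\sqrt s\,\xi .
\]
In an eigenbasis of $AA^*$ we have
\begin{equation}\label{S}
S_A(u)=\frac1n\sum_{j=1}^n\frac{E_j}{a_j+u},\qquad \E S_A(u)=m_1(u),\qquad \mathrm{Var}\,S_A(u)=\frac{m_2(u)}n,
\end{equation}
where the $E_j$ are independent exponential variables of mean one.

\begin{proposition}\label{p:dual}
For every $A$ and all $\varepsilon,t>0$,
\begin{equation}\label{dual}
\p\Big(S_{A+H_0}(\varepsilon^2)>\frac1t\Big)=\p\Big(S_A(|w_s|^2)>\frac1{t+1}\Big),\qquad s=1+\frac1t .
\end{equation}
Consequently,
\begin{equation}\label{repr}
T_A=\int_1^\infty\p\Big(S_A(|w_s|^2)>1-\frac1s\Big)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Delta_A=\sum_{i,j}\partial_{A_{ij}}\partial_{\bar A_{ij}}$ and $\Delta_w=\partial_w\partial_{\bar w}$. We will show that the function
\[
f(A,w,t)=t^{-1}e^{n|w|^2/t}\,\p\big(S_A(|w|^2)>1/t\big)
\]
satisfies
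\begin{equation}\label{pde}
n\,\partial_tf=\Delta_Af-\Delta_wf .
\end{equation}
This equation lets us move the Gaussian noise from the matrix $A$ to the number $w$.

Put $p(x)=\det(AA^*+x)$ and $Z=p(u)/p(v)$. For $v>u>0$, formula (\ref{S}) gives $\E e^{-n(v-u)S_A(u)}=Z$, and therefore
\[
n\int_0^\infty e^{-nrv}\,e^{nru}\,\p(S_A(u)>r)\,dr=\frac{Z-1}{u-v}=:\Phi(A,u,v).
\]
The function $\Phi$ is the polynomial $(p(u)-p(v))/(u-v)$ divided by $p(v)$, so it is rational in $v$ and vanishes at infinity. Inverting the Laplace transform at $r=1/t$, we get
\begin{equation}\label{f}
f(A,w,t)=\frac1{2\pi i}\oint t^{-1}e^{nv/t}\,\Phi(A,|w|^2,v)\,dv,
\end{equation}
where the contour surrounds $[-\|A\|^2,0]$. On the contour at distance $1$ from this segment we have $|p(v)|\ge1$ and $\Re v\le1$. Hence $f$ is smooth, also at $w=0$, and $f$ and its derivatives grow at most polynomially in $(A,w)$, locally uniformly in $t>0$.

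Now let $G(x)=(AA^*+x)^{-1}$ and $q(x)=x\Tr G(x)$. We have
\[
\partial_{A_{ij}}\log p=(A^*G)_{ji},\qquad \partial_{\bar A_{ij}}\log p=(GA)_{ij},\qquad
\partial_{\bar A_{ij}}(A^*G)_{ji}=G_{ii}\big(1-(A^*GA)_{jj}\big).
\]
Summation over $i,j$ gives
\[
\Delta_A\log p(x)=\frac{q(x)^2}x,\qquad
\sum_{i,j}\partial_{A_{ij}}\log p(x)\,\partial_{\bar A_{ij}}\log p(y)=\Tr G(x)G(y)AA^*=\frac{q(x)-q(y)}{x-y}.
\]
Write $L_x=\partial_x\,x\,\partial_x$. Since $u\partial_uZ=q(u)Z$ and $v\partial_vZ=-q(v)Z$, it follows that
\begin{align*}
\Delta_AZ&=\Big(\frac{q(u)^2}u-\frac{q(v)^2}v+q'(u)+q'(v)-2\,\frac{q(u)-q(v)}{u-v}\Big)Z\\
&=(L_u-L_v)Z-\frac2{u-v}\,(u\partial_u+v\partial_v)Z .
\end{align*}
Both $L_u$ and $L_v$ send $(u-v)^{-1}$ to $(u+v)(u-v)^{-3}$. By the product rule, the last display divided by $u-v$ therefore reads
\[
\Delta_A\Phi=(L_u-L_v)\Phi .
\]
Insert this in (\ref{f}). For $u=|w|^2$ the operator $L_u$ becomes $\Delta_w$. Integration by parts moves $L_v$ to the factor $t^{-1}e^{nv/t}$, on which it acts as $-n\partial_t$. This proves (\ref{pde}).

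By Gaussian integration by parts and (\ref{pde}), for $0<\tau<1$,
\[
\frac d{d\tau}\,\E f\big(A+\sqrt{1-\tau}\,H_0,\ \varepsilon+\sqrt\tau\,\xi,\ t+\tau\big)
=\E\Big\{-\frac1n\Delta_Af+\frac1n\Delta_wf+\partial_tf\Big\}=0 .
\]
Thus $\E f(A+H_0,\varepsilon,t)=\E f(A,\varepsilon+\xi,t+1)$. This says that the left side of (\ref{dual}) equals
\[
\int_{\mathbb C}\p\Big(S_A(|w|^2)>\frac1{t+1}\Big)\,\frac{nt}{\pi(t+1)}
\exp\Big\{\frac{n|w|^2}{t+1}-\frac{n\varepsilon^2}t-n|w-\varepsilon|^2\Big\}\,d^2w .
\]
The weight here is $\frac n{\pi s}e^{-n|w-s\varepsilon|^2/s}$, which is the density of $w_s$. This proves (\ref{dual}). Finally, $T_A=\E S_{A+H_0}(\varepsilon^2)$, so integrating (\ref{dual}) with respect to $1/t=s-1$ gives (\ref{repr}).
\end{proof}

To estimate the right side of (\ref{dual}), define for $t\ge0$
\[
U_t=\max\big\{0,\ \lambda_{\max}\big((1+t)gg^*-AA^*\big)\big\},
\]
which is nondecreasing in $t$. For $u>0$, the matrix inequality $(1+t)gg^*\le AA^*+u$ is equivalent to $(1+t)S_A(u)\le1$. Hence
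\begin{equation}\label{SU}
S_A(u)>\frac1{t+1}\iff u<U_t .
\end{equation}

\begin{lemma}\label{l:U}
For every $A$ and $t\ge0$, with $\rho=\rho(A)$,
\[
\E U_t\le\rho+4n^{-1/2}+t,\qquad \E(\rho-U_0)_+\le4n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $y>0$, and put $u=\rho+y$, $\gamma=1-m_1(u)$, $\beta=m_2(u)^{1/2}$. Since $m_1$ is convex, $m_1'=-m_2$ and $m_1(\rho)\le1$, we have $y\beta^2\le\gamma$. Also $y\beta\le1$, and $1\le\gamma+\beta$ because $m_1^2\le m_2$. Therefore $y\beta\le y\beta(\gamma+\beta)\le2\gamma$, and Chebyshev's inequality gives
\[
\p(U_0>\rho+y)=\p(S_A(u)>1)\le\frac{\beta^2}{n\gamma^2}\le\frac4{ny^2}.
\]
As $\int_0^\infty\min\{1,4/(ny^2)\}\,dy=4n^{-1/2}$, we obtain $\E U_0\le\rho+4n^{-1/2}$. The first bound follows, since $U_t\le U_0+t\|g\|^2$ and $\E\|g\|^2=1$.

For the second bound let $0<y<\rho$ and $b_j=(a_j+\rho)^{-1}$. Then $yb_j\le1$, $m_1(\rho)=1\le m_2(\rho)$, and
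\[
S_A(\rho-y)\ge\frac1n\sum_jE_j\,b_j(1+yb_j).
\]
The right side has mean $1+ym_2(\rho)$ and variance at most $4m_2(\rho)/n$. Hence $\p(U_0\le\rho-y)=\p(S_A(\rho-y)\le1)\le4/(ny^2)$, and we integrate as before.
\end{proof}

The assumptions on $A_0$ enter the tail bound only through the next lemma.

\begin{lemma}\label{l:rho}
For every $A$ we have $\rho(A)\le(m_1(0)-1)_+$. Under (A2)--(A4), uniformly in $z$,
\begin{equation}\label{Erho}
\E\rho(A_0-z)\le C\big(\dist\{z,\partial D\}+n^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\rho>0$, convexity gives $m_1(0)\ge m_1(\rho)+\rho\,m_2(\rho)\ge1+\rho$, which is the first claim. Since $\rho\le1$, in proving (\ref{Erho}) we may assume that $\dist\{z,\partial D\}\le\epsilon_0/2$ and restrict to a typical event. By (\ref{geom}), we then have $z\notin\sigma_{\epsilon_0/2}$ and $\F(z)\le1+C\dist\{z,\partial D\}$. By (A3), typically $m_1(0)\le\F(z)+Cn^{-1/2}$. Now apply the first claim.
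\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:t1}

We first record what the assumptions give when $z\in D$ tends to a smooth point $z_0$. Near $z_0$ the boundary is a regular level line of $\F$, so $\F(z)=1+(k+o(1))\dist\{z,\partial D\}$. By (A3) and (A5), typically
\begin{equation}\label{exp}
\begin{gathered}
m_1(0)=1+(k+o(1))\dist\{z,\partial D\}+o(n^{-1/2}),\qquad m_2(0)\sim1,\\
m_1(u)=m_1(0)-u\,m_2(0)+O(u^2),\qquad m_2(u)=m_2(0)+O(u)\qquad(u\ge0).
\end{gathered}
\end{equation}
Here we used $m_1^2\le m_2\le m_3^{2/3}$ and Taylor's formula. The last relation, together with (A2) applied to $m_2(u)$ for small fixed $u$, shows that $m_2(0)\to c_2$ in probability.

Average (\ref{repr}) over $A_0$, and substitute $s=n^{1/2}y$, $\zeta=n^{1/2}\xi$ and $\tilde\varepsilon_n=n^{3/4}\varepsilon$:
\begin{equation}\label{edge}
n^{-1/2}T(z,\varepsilon)=\int_{n^{-1/2}}^\infty\p\Big(n^{1/2}\big(S_A(u)-1\big)>-\frac1y\Big)\,dy,\qquad
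u=n^{-1/2}|y\tilde\varepsilon_n+\sqrt y\,\zeta|^2 .
\end{equation}
Fix $y$ and condition on $A_0$ and $\zeta$. By (\ref{S}), $n^{1/2}(S_A(u)-1)$ is a sum of independent variables. By (\ref{exp}), its mean and variance tend in probability to $k\tilde\delta^2-c_2|y\tilde\varepsilon+\sqrt y\,\zeta|^2$ and $c_2$. The centered third absolute moments add up to at most $Cn^{-1/2}m_3(0)$. By (A5) and Lyapunov's central limit theorem, the integrand of (\ref{edge}) therefore converges to that of (\ref{I}), which is positive.

It remains to dominate the integrand. For $y\ge2$ we have $1/(s-1)\le n^{-1/2}$. By (\ref{SU}), the integrand is then at most
\[
\p\big(u<U_{1/\sqrt n}\big)\le\p\Big(|\zeta|^2>\frac{y\tilde\varepsilon_n^2}4\Big)+\p\Big(n^{1/2}U_{1/\sqrt n}>\frac{y^2\tilde\varepsilon_n^2}4\Big)\le e^{-cy}+\frac C{y^2}.
\]
The last step is Markov's inequality, since $n^{1/2}\E U_{1/\sqrt n}\le C$ by Lemmas \ref{l:U} and \ref{l:rho}. Dominated convergence completes the proof. \hfill$\square$

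\section{Proof of Theorem \ref{t:2}}\label{s:t2}

Theorems \ref{t:2} and \ref{t:3} both follow from one estimate at finite $n$. Put $\Psi(u)=nu\,\B(n\varepsilon\sqrt u)$ and $\Psi(0)=0$.

\begin{lemma}\label{l:T}
The function $\B$ is positive and decreasing, and $\Psi$ is increasing and concave. For every $A$ and $\varepsilon>0$, with $\rho=\rho(A)$,
\begin{align}
T_A&\le n^{1/2}+\Psi(\rho+5n^{-1/2}),\label{up}\\
|T_A-\Psi(\rho)|&\le n^{1/2}\big(1+5\B(n\varepsilon\sqrt\rho)\big)\qquad\text{if }\rho>0.\label{two}
\end{align}
\end{lemma}

\begin{proof}
Integrate the density of $w_s$ in the variables $w=\sqrt y\,e^{i\phi}$, $s=\sqrt y\,e^\theta/\varepsilon$:
\[
\int_0^\infty\p(|w_s|^2<u)\,ds=n\int_0^u\Big(\frac1{2\pi}\int_0^{2\pi}\!\!\int_{\mathbb R}e^{-2n\varepsilon\sqrt y\,(\cosh\theta-\cos\phi)}\,d\theta\,d\phi\Big)dy .
\]
The expression in parentheses is $2(I_0K_0)(2n\varepsilon\sqrt y)$, so the right side is $\Psi(u)$. Since $\cosh\theta\ge\cos\phi$, this expression is positive and decreasing in $y$. The assertions about $\B$ and $\Psi$ follow.

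By (\ref{SU}), the integrand of (\ref{repr}) is $\p(|w_s|^2<U_{1/(s-1)})$. We have $U_{1/(s-1)}\ge U_0$ for all $s>1$, and $U_{1/(s-1)}\le U_{1/\sqrt n}$ for $s\ge1+n^{1/2}$. As $g$ and $\xi$ are independent,
\[
\E\Psi(U_0)-1\le T_A\le n^{1/2}+\E\Psi(U_{1/\sqrt n}).
\]
Jensen's inequality and Lemma \ref{l:U} give (\ref{up}). If $\rho>0$, then by concavity
\[
\Psi(\rho+5n^{-1/2})\le\Psi(\rho)+5n^{-1/2}\,\frac{\Psi(\rho)}\rho,\qquad
\Psi(U_0)\ge\Psi(\rho)-(\rho-U_0)_+\frac{\Psi(\rho)}\rho .
\]
With the second bound of Lemma \ref{l:U}, this proves (\ref{two}).
\end{proof}

In particular, since $\rho\le1$,
\begin{equation}\label{crude}
T_A+\Psi(\rho)\le n^{1/2}+2\Psi(6)\le Cn\qquad\text{for all }A,\text{ provided }n\varepsilon\ge c>0.
\end{equation}

Now let $z\to z_0\in D\setminus\Gamma$. By (A2), $m_1(u)\to\int(\lambda+u)^{-1}d\nu_{z_0}(\lambda)$ in probability for each $u>0$. The limit is continuous and strictly decreasing to $0$. It exceeds $1$ for small $u$: this follows from (A4) if $z_0\in\sigma_{\epsilon_0}$, and from $\F(z_0)>1$ otherwise. Hence $\rho_0>0$ exists and is unique, and $\rho(A_0-z)\to\rho_0$ in probability. By (\ref{two}),
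\[
n^{-1}T_A-\rho_0\,\B(\tilde\varepsilon\sqrt{\rho_0})\to0\quad\text{in probability},
\]
and (\ref{crude}) allows us to take the expectation. \hfill$\square$

\section{Proof of Theorem \ref{t:3}}\label{s:t3}

On the typical event where (\ref{exp}) holds, $m_1(0)-1=(k+o(1))\delta^2$. Thus $\rho>0$, and $\rho\le C\delta^2$ by Lemma \ref{l:rho}. Substituting $m_1(\rho)=1$ in (\ref{exp}), we find
\[
\kappa=\rho/\delta^2=k/m_2(0)+o(1)\sim1 .
\]
On this event $n\varepsilon\sqrt\rho=\tilde\varepsilon\sqrt\kappa\sim1$, so (\ref{two}) gives $T_A=\Psi(\rho)+O(n^{1/2})$. By (\ref{crude}), the complementary event contributes $O(n^{-d})$ to both $\E T_A$ and $\E\Psi(\rho)$. Therefore
\[
T(z,\varepsilon)=\E\Psi(\rho)+O(n^{1/2})=(\delta/\varepsilon)\,\tilde I+O(n^{1/2}).
\]
The asymptotic formula for $\tilde I$ follows from $m_2(0)\to c_2$ by bounded convergence on the typical event. Since $\delta/\varepsilon\sim n\delta^2$, the relative error is $O((\delta^4n)^{-1/2})$. \hfill$\square$

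\section{Proof of Theorem \ref{t:tail}}\label{s:tail}

Condition on $A_0$. We may assume $x\le n^{-3/2}$, since otherwise the right side of (\ref{tail1}) exceeds $1$. We apply (\ref{dual}) with $t=nx\le n^{-1/2}$.

Let $\psi$ be a unit eigenvector of $Y(z)$ for the eigenvalue $\lambda_1$. Then $S_{A+H_0}(\varepsilon^2)\ge|\psi^*g|^2/(\lambda_1+\varepsilon^2)$, and given $H_0$ the variable $n|\psi^*g|^2$ is exponential with mean one. So the left side of (\ref{dual}) is at least
\[
e^{-1-\varepsilon^2/x}\,\p(\lambda_1\le x).
\]
The density of $w_s$ is at most $n/(\pi s)\le nt/\pi$. By (\ref{SU}) and Lemma \ref{l:U}, the right side of (\ref{dual}) is
\[
\p(|w_s|^2<U_t)\le nt\,\E U_t\le n^2x\,\big(\rho(A)+5n^{-1/2}\big).
\]
Letting $\varepsilon\to0$ and averaging over $A_0$, we obtain (\ref{tail1}). The bound (\ref{tail2}) follows from (\ref{tail1}) and (\ref{Erho}), because $n^2c(n,z)\big(\dist\{z,\partial D\}+n^{-1/2}\big)\le2$. \hfill$\square$

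\section{Appendix}

\subsection{Proof of (\ref{geom})}

Fix $\epsilon>0$. For each large $n$ choose one realization of $A_0$ in the typical events of (A3) and (A4). The functions
\[
R_n(z,z')=n^{-1}\Tr(A_0-z)^{-1}(A_0^*-z')^{-1}
\]
are holomorphic for $z,\bar z'\notin\overline{\sigma_\epsilon}$, and $R_n(z,\bar z)\to\F(z)$ uniformly. Hence, off $\overline{\sigma_\epsilon}$, the function $\F$ is continuous, tends to $0$ at infinity, and is at least $1+d_1$ on $\sigma_{\epsilon_0}$. By the Cauchy--Schwarz inequality the $R_n$ are locally uniformly bounded. Montel's theorem gives a holomorphic subsequential limit $R$, so $\F(z)=R(z,\bar z)$ is smooth. As $\epsilon$ is arbitrary, these conclusions hold off $\overline{\sigma_0}$.

The inequality in (A4), for a single realization, shows that $\sigma_0$ is bounded. So $D$ is compact. It contains the open set $\sigma_{\epsilon_0}$, which does not meet $\Gamma$. A point of $D\setminus\Gamma$ outside $\sigma_{\epsilon_0}$ has $\F>1$ and is therefore interior to $D$. Thus $\partial D\subset\Gamma$. \hfill$\square$

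\subsection{Two examples}

\textit{Condition (A5) cannot be omitted from Theorems \ref{t:1} and \ref{t:3}.}
For large even $n$ take
\[
A_0=\bigoplus_{j=1}^{n/2}\begin{pmatrix}0&b_j\\0&0\end{pmatrix},\qquad b_1^2=n^{3/4},\qquad b_2=\dots=b_{n/2}>0,\qquad\sum_jb_j^2=\frac n2 .
\]
Then $b_2\to1$, $\sigma_0=\{0\}$, and $n^{-1}\Tr Y_0^{-1}(z)=|z|^{-2}+|z|^{-4}/2=\F(z)$ exactly. Each block of $Y_0(z)$ has an eigenvalue at most $|z|^2$. So (A1)--(A4) hold, and $D$ is a disc whose boundary points are all smooth. Assumption (A$'$) holds too, because by \cite{Zh} the limiting eigenvalue distribution has the closure of $\{\F>1\}$ as its support.

Near $\partial D$ the first block gives $Y_0(z)$ an eigenvalue $a\sim n^{-3/4}$, and the other eigenvalues are bounded away from $0$. For $u\ge a$ we thus have
\[
m_1(u)\le m_1(0)-cn^{-1/4},\qquad m_2(u)\le C+(nu^2)^{-1}.
\]
In the regime of Theorem \ref{t:1}, Chebyshev's inequality now shows that the integrand of (\ref{edge}) tends to $0$. The domination did not use (A5), so $T=o(n^{1/2})$. In the regime of Theorem \ref{t:3} with $\delta^2=n^{-1/3}$ we get $\rho\le a$. Since $\B(x)=O(|\log x|)$ as $x\to0$, the bound (\ref{up}) gives $T=O(n^{1/2}\log n)$, whereas $\delta/\varepsilon\sim n^{2/3}$.

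Only the lower bounds can fail in this way. The upper bounds $T=O(n^{1/2})$ and $T=O(\delta/\varepsilon)$ in the two regimes follow from (\ref{up}), (\ref{Erho}) and Jensen's inequality, without (A5).

\medskip
\noindent\textit{The bulk must be defined through $\Gamma$.}
Let $A_0$ be diagonal, with the $n$-th roots of unity as entries. Then (A1)--(A4) hold and $\F(z)=|1-|z|^2|^{-1}$. The point $z=0$ lies in $\Gamma$, although it is interior to $D=\{|z|^2\le2\}$. At this point $\rho=0$, and for $\varepsilon\sim1/n$ the bound (\ref{up}) gives $T=O(n^{1/2}\log n)$ rather than $T\sim n$.

\end{document}
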